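# Embedding spacetime in a nonsingular bulk: a Campbell–Magaard theorem for geodesically complete Einstein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for $n\ge3$ and any $\Lambda\ge0$, every analytic Lorentzian or smooth Riemannian $n$-manifold embeds locally as a hypersurface in a globally hyperbolic, geodesically complete Einstein space with cosmological constant $\Lambda$. This follows from a more general fact: every germ of a Lorentzian Einstein metric with $\Lambda\ge0$ occurs in such a space. We give examples, and show that neither the sign condition on $\Lambda$ nor the local character of the embedding can be dropped.

## I. Introduction

In braneworld models and in non-compactified Kaluza–Klein theory, ordinary spacetime is a hypersurface in a five-dimensional bulk that obeys the vacuum Einstein equations [1]. One would like to know which four-dimensional geometries can arise in this way, and what they force upon the bulk.

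Locally, the first question has been settled in the analytic category. Campbell and Magaard [2] showed that one extra dimension suffices to embed an analytic metric in a Ricci-flat space. Dahia and Romero [3] proved the same for Einstein spaces with any cosmological constant, following a scheme also studied by Anderson and Lidsey [4]. The bulk in these theorems is the sum of a power series near one point, and nothing is known about it farther away. This is among the reasons why their physical use has been criticized [5].

Several later results address this weakness. Dahia and Romero [6] showed that the local bulk is the Cauchy development of data on a small spacelike slice. Versions that are global in the embedded manifold have been proposed [7], and non-analytic Lorentzian metrics have been embedded in dimension $2n+2$ [8]. For initial data, Czimek [9] extended small maximal data on a three-ball to asymptotically flat data. Chruściel and Cong [10] extended vacuum data across a boundary in all dimensions. To our knowledge, it has not been shown that the codimension-one bulk can be chosen free of singularities.

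We prove here that it can, for every $\Lambda\ge0$. The bulk is globally hyperbolic, and all its geodesics are complete. For spacelike hypersurfaces, analyticity is not needed.

The proof shrinks the local solution, glues it to a Schwarzschild or Schwarzschild–de Sitter slice, and evolves the result. The gluing follows Corvino and Schoen [11]. The use of reflections to remove its obstructions comes from Chruściel and Delay [12], and the use of Bogovskii operators from Mao, Oh and Tao [13]. For $\Lambda=0$ the evolution is controlled by the known stability of Minkowski space [14, 15].

For $\Lambda>0$ there is a further difficulty. The stability theorems for de Sitter space that we know of [16, 17] require the curvature to be close to that of de Sitter space, whereas the curvature of our germ is prescribed and may be arbitrarily large. We therefore prove a stability lemma that allows large curvature. Its conformal gauge and singular energy are modelled on those of Oliynyk [17].

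Section II contains the lemmas and the two main theorems. Section III gives applications and shows the limits of the result, and Section IV concludes.

## II. Isometric embedding in a complete Einstein space

Throughout, $n\ge3$, and manifolds are connected and without boundary. Lorentzian signature is $(-,+,\dots,+)$. An Einstein space with cosmological constant $\Lambda$ is a smooth Lorentzian manifold $(N^{n+1},\tilde g)$ with

$$\mathrm{Ric}(\tilde g)=n\lambda\,\tilde g,\qquad \lambda=\frac{2\Lambda}{n(n-1)} .\tag{1}$$

Our Ricci tensor has the opposite sign to that of [3], so $\Lambda$ has the same meaning.

**Definition.** An Einstein space is *nonsingular* if it is globally hyperbolic and all its timelike, null and spacelike geodesics are complete.

Let a spacelike hypersurface have metric $h$, scalar curvature $R$ and extrinsic curvature $K$, and put $\pi=K-(\operatorname{tr}K)h$. The Gauss–Codazzi equations give the constraints

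$$\operatorname{div}\pi=0,\qquad q(\pi):=|\pi|^2-\frac{(\operatorname{tr}\pi)^2}{n-1}=R-2\Lambda .\tag{2}$$

Conversely, every smooth solution of (2) has a globally hyperbolic development satisfying (1). Any two developments are isometric near the initial hypersurface [18].

For timelike hypersurfaces we start from Theorem 3 of [3]. Its proof allows either sign for the extra dimension, and we take that dimension to be spacelike.

**Theorem (Dahia–Romero).** *Let $(M^n,g)$ be an analytic Lorentzian manifold and let $\Lambda\in\mathbb R$. Every point of $M$ has a neighbourhood that embeds isometrically in an $(n+1)$-dimensional Einstein space with cosmological constant $\Lambda$.*

For spacelike hypersurfaces, ellipticity can replace analyticity.

**Lemma 1.** *The same conclusion holds for every smooth Riemannian manifold $(M^n,g)$.*

*Proof.* It suffices to solve (2), with $h=g$, near a given point $p$. Write $\pi=S+tg$ with $S$ trace-free, so that $q(\pi)=|S|^2-nt^2/(n-1)$.

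The quadratic form $q$ is negative at $g$. Since $n\ge3$, it is positive at positive definite tensors close to one of rank one. It therefore takes every real value on the cone of positive definite tensors. Choose $\pi_0=S_0+t_0g$ in this cone at $p$, with $q(\pi_0)=R(p)-2\Lambda$.

Let $S$ be the trace-free part of $\nabla_{(i}X_{j)}$ for an unknown one-form $X$. Solve the scalar constraint by

$$t=\Big[\tfrac{n-1}{n}\big(|S|^2-R+2\Lambda\big)\Big]^{1/2}.$$

There remains $\operatorname{div}S+dt=0$, a system of $n$ quasilinear second-order equations for $X$. When $S(p)=S_0$, its symbol at a unit covector $\xi$ is

$$Y\longmapsto \tfrac12Y+\big(\tfrac12-\tfrac1n\big)\langle\xi,Y\rangle\,\xi+\frac{n-1}{nt_0}S_0(\xi,Y)\,\xi .$$

An element of the kernel must be parallel to $\xi$. But $\xi$ is sent to $\frac{n-1}{nt_0}\pi_0(\xi,\xi)\,\xi\neq0$. The system is therefore elliptic. In particular, the second derivatives of $X$ can be chosen so that it holds at $p$.

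A smooth nonlinear system that is satisfied, and elliptic, at one jet has smooth local solutions with jets arbitrarily close to that one [19]. This gives the required $\pi$. $\square$

### A. Extension of the initial data

On $\mathbb R^n$ put $\rho=|x|$, and let $\mathcal G$ be the group generated by the reflections $x^i\mapsto-x^i$. Let $B_s$ be the ball of radius $s$ about $x_0=(3,\dots,3)$, and set $\rho_0=3\sqrt n+3$. The images of $\bar B_2$ under $\mathcal G$ are disjoint and lie in $\{\rho<\rho_0\}$. We work in the smooth connected domain

$$\mathcal D=\{\rho<\rho_0+2\}\setminus\mathcal G\bar B_1 .$$

We write $H^l_0$ for the elements of the Sobolev space $H^l(\mathbb R^n)$ supported in $\bar{\mathcal D}$. "Invariant" means invariant, as a tensor field, under $\mathcal G$. For symmetric tensors $a$ and $\pi$ define

$$P(a,\pi)=(\partial_i\partial_ja^{ij},\ \partial_i\pi^{ij}).$$

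**Lemma 2.** *There is a linear operator $T$, defined on invariant pairs $f=(f_0,f^j)$ with $\int f_0=0$, such that $Tf$ is invariant and $PTf=f$. For every integer $l\ge0$ it is bounded from $H^l_0$ to $H_0^{l+2}\times H_0^{l+1}$.*

*Proof.* Bogovskii's operator $\mathcal B$ is bounded from $H_0^l$ to $H_0^{l+1}$ for every $l\geq0$, and satisfies $\operatorname{div}\mathcal B\phi=\phi$ whenever $\int\phi=0$ [20]. For such $\phi$ we have $\int(\mathcal B\phi)^i=-\int x^i\phi$.

Invariance gives
$$\int x^if_0=0,\qquad \int f^j=0,\qquad \int x^if^j=0\quad(i\ne j).$$
Thus $v=\mathcal Bf_0$ has mean zero. The symmetric part $a^{ij}$ of $(\mathcal Bv^j)^i$ then satisfies $\partial_i\partial_ja^{ij}=f_0$.

Next, $M^{ij}=(\mathcal Bf^j)^i$ satisfies $\partial_iM^{ij}=f^j$, and its skew part $s^{ij}$ has mean zero. Put $b^{kij}=(\mathcal Bs^{ij})^k$ and apply Belinfante's symmetrization:

$$\pi^{ij}=M^{ij}+\partial_k\big(-b^{kij}+b^{ikj}+b^{jki}\big).$$

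The bracket is skew in $k,i$, so $\partial_i\pi^{ij}=f^j$. The part of the bracket skew in $i,j$ is $-b^{kij}$, so $\pi$ is symmetric. Finally, average $(a,\pi)$ over $\mathcal G$. $\square$

The exterior solutions will be the time-symmetric data

$$h_{m,\lambda}=\frac{d\rho^2}{V}+\rho^2d\omega^2,\qquad V=1-\lambda\rho^2-2m\rho^{2-n},\qquad K=0 .\tag{3}$$

Here $d\omega^2$ is the unit metric on $S^{n-1}$. These data satisfy (2) wherever $V>0$.

**Lemma 3.** *Fix an integer $l>n$. There are $\epsilon_0,C>0$ with the following property. Let $(h,K)$ be a smooth solution of (2) on $\bar B_2$ with*

$$\epsilon:=|\lambda|+\|h-\delta\|_{C^{l+2}}+\|K\|_{C^{l+1}}\le\epsilon_0 .$$

*Then there are a number $m$ and a smooth solution $(h',K')$ of (2) on $\{\rho\le\rho_0+3\}$, with the same $\lambda$, such that:*

*(i) $(h',K')=(h,K)$ on $B_1$;*

*(ii) $(h',K')=(h_{m,\lambda},0)$ for $\rho\ge\rho_0+2$;*

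*(iii) $|m|+\|h'-\delta\|_{H^{l+2}}+\|K'\|_{H^{l+1}}\le C\epsilon$.*

*Proof.* We first make the constraints semilinear. The matrix $A^{ij}=(\det h)h^{ij}$ determines $h$ smoothly near $\delta$. Modulo terms quadratic in $\partial h$,

$$R\equiv-\partial_i\partial_jh^{ij}-h^{ij}\partial_i\partial_j\log\det h\equiv-(\det h)^{-1}\partial_i\partial_jA^{ij}.$$

In the variables $u=(A^{ij}-\delta^{ij},\pi^{ij})$, the system (2) therefore reads

$$Pu=\mathcal N_\lambda(u).\tag{4}$$

Here $\mathcal N_\lambda(u)$ is a smooth, $\mathcal G$-equivariant function of $\lambda,A,\partial A,\pi$. For $\lambda=0$ it is quadratic in $(\partial A,\pi)$.

Let $\bar u$ and $u_{m,\lambda}$ represent $(h,K)$ and (3). Choose $\chi_1\in C_c^\infty(B_2)$ equal to $1$ near $\bar B_1$. Choose a radial cutoff $\chi$ that is $0$ for $\rho\le\rho_0$ and $1$ for $\rho\ge\rho_0+1$. Let $u_m$ be the sum of $\chi u_{m,\lambda}$ and the $2^n$ images of $\chi_1\bar u$. It solves (4) outside a compact subset of $\mathcal D$. Hence, for invariant $v\in H^{l+2}_0\times H_0^{l+1}$,

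$$\Phi(m,v)=P(u_m+v)-\mathcal N_\lambda(u_m+v)$$

is an invariant element of $H_0^l$.

With $\hat x=x/\rho$, the $m$-derivative of $u_{m,\lambda}$ at $m=\lambda=0$ is

$$\dot u=\big(2\rho^{2-n}(\delta-\hat x\otimes\hat x),\,0\big).$$

The divergence of its first component is $-2(n-1)\rho^{1-n}\hat x$. So $F=P(\chi\dot u)$ has compact support in $\mathcal D$, and

$$\int F_0=-2(n-1)|S^{n-1}|\neq0 .$$

By Lemma 2, the map $\mathcal L(m,v)=mF+Pv$ has the bounded right inverse

$$\mathcal Rf=\big(m,\,T(f-mF)\big),\qquad m=\int f_0\Big/\int F_0 .$$

Consider the remainder
$$\mathcal E=\Phi-\mathcal L=Pu_m-mF-\mathcal N_\lambda(u_m+v).$$
Since $H^l$ is an algebra, $\|\mathcal E(0,0)\|_{H^l}\le C\epsilon$. On a small ball of radius $s$, the Lipschitz constant of $\mathcal E$ is at most $C(\epsilon+s)$. For small $\epsilon_0$, the map $-\mathcal R\mathcal E$ is thus a contraction of a ball of radius $C'\epsilon$. Its fixed point solves $\Phi=0$ and satisfies (iii).

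It remains to prove smoothness. The term $\mathcal N_\lambda$ contains neither $\partial^2A$ nor $\partial\pi$. So if $v\in H_0^{j+1}\times H_0^j$ with $j>l$, then $\mathcal E\in H^j_0$, and the fixed point equation gives $v\in H_0^{j+2}\times H_0^{j+1}$. Hence $v$ is smooth. It vanishes outside $\mathcal D$, which gives (i) and (ii). $\square$

### B. Evolution of the initial data

For $\Lambda=0$ we use the following theorem. It is due to Lindblad and Rodnianski [14] for $n=3$ and to Loizelet in general. We quote the vacuum case of Theorem 2.1 of [15], with a fixed choice of weight.

**Theorem (stability of Minkowski space).** *Let $(h,K)$ be a smooth solution of (2) on $\mathbb R^n$, with $\Lambda=0$ and mass $m$. Put $h^1=h-\delta$ if $n\ge4$. If $n=3$, put $h^1=h-\delta-2m\chi_0\rho^{-1}\delta$, where $\chi_0$ is a fixed cutoff, equal to $0$ near the origin and to $1$ for $\rho\geq1$. Suppose that $|h^1|+\rho|K|=O(\rho^{-s})$ for some $s>(n-1)/2$. There is an integer $j_0(n)$ such that, if*

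$$|m|+\sum_{|I|\le j_0}\big\|(1+\rho)^{3/4+|I|}\big(\partial\partial^Ih^1,\ \partial^IK\big)\big\|_{L^2}\tag{5}$$

*is sufficiently small, the data have a smooth, geodesically complete development on $\mathbb R^{n+1}$.*

In wave coordinates this development is uniformly close to the Minkowski metric, so it is globally hyperbolic.

For $\Lambda>0$ we may rescale so that $\lambda=1$. Let $\sigma$ be the unit round metric on $S^n$, and for data on $S^n$ put

$$E_j=\|h-\sigma\|_{H^{j+1}}+\|K\|_{H^j}.$$

**Lemma 4.** *Fix an integer $k>n/2$ and let $\theta=n/2k$. There is $\delta_0>0$ such that every smooth solution of (2) on $S^n$, with $\lambda=1$ and*

$$E_0^{1-\theta}E_k^{\theta}\le\delta_0,\tag{6}$$

*has a nonsingular development diffeomorphic to $\mathbb R\times S^n$.*

Condition (6) allows $E_k$, and the curvature, to be arbitrarily large.

*Proof.* De Sitter space is $(\sin\tau)^{-2}\hat\gamma$, where $\hat\gamma=-d\tau^2+\sigma$ and $0<\tau<\pi$. We look for $\tilde g=(\sin\tau)^{-2}\gamma$, with the data placed at $\tau=\pi/2$. Let $D$ and $\nabla$ be the connections of $\hat\gamma$ and $\gamma$. Indices are raised with $\gamma$, and the index $0$ refers to $\tau$.

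*Step 1: the gauge.* Let $\Gamma^\alpha$ be the $\gamma$-trace of the difference tensor $\nabla-D$, and put

$$c=\cot\tau,\qquad W^\alpha=\gamma^{0\alpha}+\delta_0^\alpha,\qquad w=W^0,\qquad Z=\Gamma+(n-1)cW .$$

The conformal transformation law shows that $J=\mathrm{Ric}(\tilde g)-n\tilde g$ is given by

$$J^{\alpha\beta}=\mathrm{Ric}(\gamma)^{\alpha\beta}+(n-1)\big(c\nabla^\alpha\nabla^\beta\tau-\nabla^\alpha\tau\nabla^\beta\tau\big)-\big(c\Gamma^0+\gamma^{00}+n+nc^2w\big)\gamma^{\alpha\beta}.$$

Write $\Box_0=\gamma^{\alpha\beta}D_\alpha D_\beta$. Up to a smooth function of $(\gamma,D\gamma)$, the tensor $\mathrm{Ric}(\gamma)^{\alpha\beta}$ equals $\frac12\Box_0\gamma^{\alpha\beta}+\nabla^{(\alpha}\Gamma^{\beta)}$. Also
$$\nabla^{(\alpha}W^{\beta)}=\nabla^\alpha\nabla^\beta\tau-\tfrac12\partial_\tau\gamma^{\alpha\beta}.$$
On substituting $\Gamma=Z-(n-1)cW$, the Hessian of $\tau$ cancels, and we obtain

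$$J^{\alpha\beta}=\nabla^{(\alpha}Z^{\beta)}-cZ^0\gamma^{\alpha\beta}+\tfrac12\mathcal S^{\alpha\beta},\tag{7}$$

$$\mathcal S^{\alpha\beta}=L\gamma^{\alpha\beta}+2(n-1)c^2\big(W^\alpha W^\beta-\delta_0^{(\alpha}W^{\beta)}\big)-2c^2w\gamma^{\alpha\beta}+Q^{\alpha\beta}.\tag{8}$$

Here $L=\Box_0+(n-1)c\,\partial_\tau$. The term $Q$ is a smooth function of $(\gamma,D\gamma)$, independent of $\tau$, that vanishes at $(\hat\gamma,0)$.

We solve the quasilinear wave system $\mathcal S=0$. At $\tau=\pi/2$ we take $\gamma=-d\tau^2+h$ and $\partial_\tau\gamma_{ij}=-2K_{ij}$. We choose $\partial_\tau W$ there so that $Z=0$; it is then linear in $(K,Dh)$, with coefficients depending on $h$.

The usual argument shows that the gauge propagates. The constraints and (7) give $\partial_\tau Z=0$ initially. The contracted Bianchi identity and (7) give a linear homogeneous wave equation for $Z$. So $Z=0$, and (1) holds for as long as the solution exists. The system is invariant under $\tau\mapsto\pi-\tau$, so it suffices to work on $0<\tau\le\pi/2$.

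*Step 2: the singular terms.* Let $\simeq$ denote equality up to a smooth function of $(\gamma,D\gamma,cW)$ that vanishes at $(\hat\gamma,0,0)$. The components of $\mathcal S=0$ are

$$Lw\simeq2(n-2)c^2w,\qquad LW^i\simeq(n-1)c^2W^i,\qquad L\gamma^{ij}\simeq2c^2w\gamma^{ij}.$$

Consequently $\varphi^{ij}=e^{-w/(n-2)}\gamma^{ij}-\sigma^{ij}$ satisfies $L\varphi\simeq0$.

Put $\Psi=(w,W^i,\varphi^{ij})$ and $Y=(\Psi,\partial_\tau\Psi,D_i\Psi,W/\tau)$. The functions $\tau c$, $c-\tau^{-1}$ and $c^2-\tau^{-2}$ are smooth on $[0,\pi/2]$. Dividing by $\gamma^{00}=w-1$, we find that each of the three blocks of $\Psi$ obeys

$$\partial_\tau^2\Psi-2b^iD_i\partial_\tau\Psi-a^{ij}D_iD_j\Psi-\frac{n-1}{\tau}\partial_\tau\Psi+\frac{\mu}{\tau^2}\Psi=\mathcal F(\tau,x,Y).\tag{9}$$

Here $a^{ij}=\gamma^{ij}/(1-w)$ and $b^i=W^i/(1-w)$, and $\mu$ equals $2(n-2)$, $n-1$ and $0$ for the respective blocks. The function $\mathcal F$ is smooth up to $\tau=0$ and vanishes at $Y=0$. It absorbs the errors made in the division, since these are multiples of $(w/\tau)\partial_\tau\Psi$ and $(w/\tau)(W/\tau)$.

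*Step 3: energy estimates.* Fix $\delta_1$ small, and work on an interval $(\tau_1,\pi/2]$ on which $\|Y\|_{L^\infty}\le\delta_1$. There $a$ is close to $\sigma^{-1}$, and $Da$, $\partial_\tau a$, $Db$ and $b/\tau$ are bounded.

Let $\psi$ solve the linear equation obtained from (9) by replacing $\Psi$ with $\psi$ on the left and $\mathcal F$ with $f$. Put $\kappa=(n-2)/2$.

- If $\mu>0$, let $\nu=n/2$ and $z=\kappa\psi/\tau$.
- If $\mu=0$, let $\nu=0$ and $z=\psi$.

In both cases let $p=\partial_\tau\psi-\nu\psi/\tau$, and define

$$e[\psi]=\frac12\int_{S^n}\Big(|p|^2+|z|^2+a^{ij}\langle D_i\psi,D_j\psi\rangle\Big).$$

Direct computation gives $\partial_\tau D_i\psi=D_ip+\nu D_i\psi/\tau$ and

$$\partial_\tau p=2b^iD_ip+a^{ij}D_iD_j\psi+\frac{n-1-\nu}{\tau}p+\frac{n\nu-\nu^2-\mu}{\tau^2}\psi+2\nu\frac{b^i}{\tau}D_i\psi+f .$$

Also $\partial_\tau z=\kappa(p+z)/\tau$ if $\mu>0$, and $\partial_\tau z=p$ if $\mu=0$. After integration by parts,

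$$\frac{de}{d\tau}=\frac1\tau\int_{S^n}\Pi+O\big(e+\|f\|_{L^2}\,e^{1/2}\big).$$

For $\mu=0$ we have $\Pi=(n-1)|p|^2$. For $\mu>0$,

$$\Pi=\kappa|p|^2+\Big(\kappa+\frac{n^2/4-\mu}{\kappa}\Big)\langle p,z\rangle+\kappa|z|^2+\nu a^{ij}\langle D_i\psi,D_j\psi\rangle .$$

The number $n^2/4-\mu$ is either $(n-4)^2/4$ or $(n-2)^2/4$. Both lie in $[0,\kappa^2]$ because $n\ge3$. Thus $\Pi\ge0$ in all cases, and

$$-\frac{de}{d\tau}\le C\big(e+\|f\|_{L^2}\,e^{1/2}\big).\tag{10}$$

Now let $\psi$ be a block of $\mathcal L^I\Psi$, where $\mathcal L^I$ is a product of at most $j$ Lie derivatives along a fixed basis of Killing fields of $S^n$. These derivatives commute with $D$, $\partial_\tau$ and $\tau$. The sum $e_j$ of the energies of all such $\psi$ is equivalent to $\|Y\|_{H^j}^2$, uniformly in $\tau$.

The source $f$ consists of $\mathcal L^I\mathcal F$ and the commutators with $a$ and $b$. A first Lie derivative of $a$ or $b$ is a smooth function of $Y$ that vanishes at $Y=0$. Each commutator term is a derivative of such a function times a derivative of $Y$, of total order at most $j$. Moser's product and composition inequalities [19] then give $\|f\|_{L^2}\le C_j\|Y\|_{H^j}$, with $C_j$ depending only on $j$, $n$ and $\delta_1$. By (10) and Grönwall's inequality,

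$$\|Y(\tau)\|_{H^j}\le C_j\|Y(\pi/2)\|_{H^j}\qquad\text{for all }j\ge0 .\tag{11}$$

*Step 4: global existence.* We use the interpolation inequality

$$\|Y\|_{L^\infty}\le C\|Y\|_{L^2}^{1-\theta}\|Y\|_{H^k}^\theta .$$

Applied to $(h-\sigma,Dh,K)$, it shows that these fields are bounded by $C\delta_0$. The initial value of $Y$ is a smooth function of them that vanishes at zero, so $\|Y(\pi/2)\|_{H^j}\le C_jE_j$. By (11) with $j=0$ and $j=k$,

$$\|Y(\tau)\|_{L^\infty}\le CE_0^{1-\theta}E_k^\theta\le C\delta_0\le\delta_1/2$$

if $\delta_0$ is small. The assumption of Step 3 therefore persists, and (11) bounds every Sobolev norm. Local existence for quasilinear wave systems continues the solution to all $\tau>0$.

On the whole of $(0,\pi)\times S^n$, the metric $\gamma$ is now uniformly $C^1$-close to $\hat\gamma$. In particular, the spheres $\tau=\mathrm{const}$ are Cauchy hypersurfaces.

*Step 5: completeness.* Let $x(s)$, $0\le s<s_*<\infty$, be a geodesic of $\tilde g$ of any causal type. A prime denotes $d/ds$, and we put $v=\tau'/\sin\tau$. Since $\gamma(x',x')$ is a constant multiple of $\sin^2\tau$, the norm of $x'$ in the metric $d\tau^2+\sigma$ satisfies

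$$|x'|^2\le C(1+v^2)\sin^2\tau .\tag{12}$$

The Hessian of $\tau$ for $\tilde g$ is $\nabla^2\tau+2c\,d\tau^2-c\gamma^{00}\gamma$, and $\nabla^2\tau$ is bounded. Evaluating it on $x'$ gives $\tau''$, and hence

$$v'=v^2\cos\tau+O(1+v^2\sin\tau).\tag{13}$$

So $\arctan v$ is Lipschitz in $s$ and has a limit as $s\to s_*$. Suppose $v$ were unbounded. Then it would have a fixed sign near $s_*$, so $\tau$ would be monotone there and $\int|\tau'|\,ds$ would be finite. But (13) gives

$$\big(\tfrac12\log(1+v^2)-\log\sin\tau\big)'=O(1+|\tau'|),$$

which then bounds $v$. This is a contradiction, so $v$ is bounded.

Since $v=(\log\tan\frac\tau2)'$, the geodesic stays in a compact set. By (12) its velocity is bounded, so it extends beyond $s_*$. $\square$

### C. Existence of the embedding

**Theorem 1.** *Let $(N_0^{n+1},\tilde g_0)$, $n\ge3$, be an Einstein space with $\Lambda\ge0$. Every point $o\in N_0$ has a neighbourhood that is isometric to an open subset of a nonsingular Einstein space with the same $\Lambda$. This space is diffeomorphic to $\mathbb R^{n+1}$ if $\Lambda=0$, and to $\mathbb R\times S^n$ if $\Lambda>0$.*

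*Proof.* After a constant rescaling, $\lambda$ is $0$ or $1$. Take normal coordinates $(t,y)$ at $o$. The data induced on $t=0$ satisfy $h=\delta+O(|y|^2)$ and $K=O(|y|)$.

For small $r>0$ put $y=r(x-x_0)$ and multiply the spacetime metric by $r^{-2}$. The resulting data on $\bar B_2$ solve (2) with $r^2\lambda$ in place of $\lambda$. They are within $O(r^2)$ of $(\delta,0)$ in every $C^j$ norm. Apply Lemma 3 with $l$ large and $\epsilon=O(r^2)$. It gives data $(h',K')$ with a mass parameter $m'=O(r^2)$.

It suffices to continue these data so that they have a nonsingular development. Indeed, once the scaling is undone, they contain a neighbourhood of $o$ in the slice $t=0$. By uniqueness of developments, the new spacetime then contains a neighbourhood of $o$ in $N_0$.

*The case $\lambda=0$.* Continue the data to $\mathbb R^n$ by $(h_{m',0},0)$. If $n\ge4$, then $\partial^ih^1=O(r^2\rho^{2-n-i})$ at infinity. If $n=3$, pass to the isotropic Schwarzschild radius for large $\rho$, by a radial diffeomorphism within $O(r^2)$ of the identity. Then $\partial^ih^1=O(r^2\rho^{-2-i})$. In both cases (5) is $O(r^2)$, so the development is nonsingular for small $r$.

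*The case $\lambda=1$.* Undo the scaling, and now let $\rho$ be the radius in the coordinates $rx$. On the core $\rho\le r(\rho_0+3)$, the data satisfy

$$|\partial^i(h-\delta)|\le Cr^{2-i}\quad(i\le k+1),\qquad|\partial^iK|\le Cr^{1-i}\quad(i\le k),\tag{14}$$

where $k$ is as in Lemma 4. Outside the core we continue them by $(h_{m,1},0)$, with $m=r^{n-2}m'=O(r^n)$. For small $r$, the function $V$ is positive from the core up to a simple zero $\rho_+=1+O(m)$. We close the slice by reflection across this sphere, using the familiar symmetry of Schwarzschild–de Sitter slices [21].

To compare the result with the round sphere, write $\sigma=d\eta^2+\sin^2\!\eta\,d\omega^2$. On the hemisphere $\eta\le\pi/2$ put

$$\rho=\big(1+(\rho_+-1)\zeta(\eta)\big)\sin\eta ,$$

where the fixed cutoff $\zeta$ is $0$ for $\sin\eta\le\frac12$ and $1$ near $\pi/2$. Near $\rho_+$ we have $V=(\rho_+-\rho)\bar V$, with $\bar V$ positive and smooth in $(\rho,m)$. Near the equator, therefore,

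$$h_{m,1}=\frac{\rho_+(1+\sin\eta)}{\bar V}\,d\eta^2+\rho^2d\omega^2 .$$

This is smooth and even about $\eta=\pi/2$. Reflection thus gives a smooth solution $(h,K)$ of (2) on $S^n$. We estimate it in three regions.

- Where $\sin\eta\ge\frac12$, the metric is smooth in $m$ and equals $\sigma$ at $m=0$. So $h-\sigma=O(r^n)$ in every $C^j$ norm.
- Between the core and $\sin\eta=\frac12$, we have $\sigma=h_{0,1}$, and (3) gives $|D^i(h-\sigma)|\le Cr^n\rho^{2-n-i}$.
- In the core, the estimate (14) for $h$ holds also for $\sigma$.

Together, for $j\le k$, these bounds give

$$\sum_{i\le j+1}|D^i(h-\sigma)|+\sum_{i\le j}|D^iK|\le Cr^n(r+\sin\eta)^{1-n-j}.$$

Integrating the square, and using $n+2j>2$, we obtain $E_j\le Cr^{1+n/2-j}$. Hence

$$E_0^{1-\theta}E_k^\theta\le Cr^{1+n/2-k\theta}=Cr .$$

For small $r$, Lemma 4 applies. $\square$

We can now state the embedding theorem.

**Theorem 2.** *Let $n\ge3$ and $\Lambda\ge0$. Let $(M^n,g)$ be an analytic Lorentzian manifold or a smooth Riemannian manifold. Every $p\in M$ has a neighbourhood that embeds isometrically, as a hypersurface, in a globally hyperbolic and geodesically complete $(n+1)$-dimensional Einstein space with cosmological constant $\Lambda$.*

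*Proof.* The Dahia–Romero theorem, or Lemma 1, embeds a neighbourhood of $p$ in some Einstein space $N_0$. Apply Theorem 1 at the image of $p$, and shrink the neighbourhood accordingly. $\square$

We add two comments.

First, the complete bulk is smooth, and we do not claim that it is analytic. Theorem 1 uses only smoothness of $N_0$. Analyticity of a Lorentzian $g$ is needed solely to produce the initial local embedding.

Second, Lemma 3 also holds for $\lambda<0$, and then $V>0$ on the whole exterior region. So for $\Lambda<0$ the construction still gives a globally hyperbolic bulk. It has a complete Cauchy hypersurface that is exactly Schwarzschild–anti-de Sitter outside a compact set. We show below that no such bulk can be geodesically complete.

## III. Applications and limits of the theorem

Consider first Schwarzschild spacetime, with $n=4$ and $\Lambda=0$. Its simplest bulk is the product with a line, which inherits the singularity. By Theorem 2, every event has a neighbourhood that embeds in a nonsingular five-dimensional vacuum, however close the event is to the singularity. The same holds at every event of an analytic Friedmann model, for any $\Lambda\ge0$.

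Theorem 1 also has a consequence in four dimensions. Any vacuum spacetime with $\Lambda\ge0$ agrees, near any event, with a nonsingular one. Hence no condition on the germ of a vacuum metric at one point can imply geodesic incompleteness, not even a condition involving all derivatives of the curvature.

As a second application, take finitely many pointed $n$-manifolds, each analytic Lorentzian or smooth Riemannian. Neighbourhoods of all the marked points embed, with disjoint images, in one nonsingular bulk. To see this, replace $x_0$ by several centres for which all the reflected balls are disjoint, and enlarge $\rho_0$. The proofs of Lemmas 2 and 3 and of Theorem 1 are otherwise unchanged.

Finally, classical focusing arguments [22] show that two of the restrictions in Theorem 2 are necessary.

**Proposition.** *(a) There is no nonsingular Einstein space with $\Lambda<0$.*

*(b) A closed Riemannian manifold $M^n$ with negative scalar curvature is not a hypersurface in any nonsingular Einstein space.*

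*Proof.* (a) For unit timelike $u$ we have $\mathrm{Ric}(u,u)=n|\lambda|>0$. By the Lorentzian Myers theorem [22], every timelike curve in a globally hyperbolic space with this bound has length at most $\pi/\sqrt{|\lambda|}$.

(b) By (a), we may assume $\lambda\ge0$. The scalar constraint and the inequality $|K|^2\ge(\operatorname{tr}K)^2/n$ give

$$(\operatorname{tr}K)^2\ge n^2\lambda-\frac{nR}{n-1}>n^2\lambda .$$

Since $M$ is compact and connected, we can choose the time orientation so that the expansion $\Theta$ of the future normal geodesics starts below a constant $-\Theta_0<-n\sqrt\lambda$. Raychaudhuri's inequality $\Theta'\le-\Theta^2/n+n\lambda$ then produces a focal point on each of them within a uniform time $s_0$.

By global hyperbolicity, each point in the chronological future of $M$ is reached from $M$ by a longest causal curve. This curve is a normal geodesic with no focal point before its end. Its length is therefore at most $s_0$. So no future timelike geodesic leaving $M$ is complete. $\square$

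Every closed manifold of dimension at least three carries a metric as in (b) [23]. Theorem 2 therefore cannot be made global in $M$.

## IV. Conclusion

For $\Lambda\ge0$, the local geometry of an analytic spacetime never forces a singularity on the bulk, even with a single extra dimension. The same is true of any smooth spatial geometry. The range $\Lambda\ge0$ is exactly the range in which a bulk can be both globally hyperbolic and complete.

We have treated only Lorentzian bulks. For $\Lambda<0$, as in the Randall–Sundrum model, one may still ask for a complete bulk that is not globally hyperbolic. That would require control of the evolution at a timelike conformal boundary, which the method used here does not provide.

## References

[1] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 4690 (1999); J. M. Overduin and P. S. Wesson, Phys. Rep. **283**, 303 (1997).

[2] J. E. Campbell, *A Course of Differential Geometry* (Clarendon, Oxford, 1926); L. Magaard, PhD thesis (Kiel, 1963).

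[3] F. Dahia and C. Romero, J. Math. Phys. **43**, 5804 (2002), gr-qc/0109076.

[4] E. Anderson and J. E. Lidsey, gr-qc/0106090.

[5] E. Anderson, gr-qc/0409122.

[6] F. Dahia and C. Romero, "Dynamically generated embeddings of spacetime", gr-qc/0503103.

[7] N. Katzourakis, math-ph/0407067.

[8] R. Avalos, F. Dahia and C. Romero, arXiv:1708.05911.

[9] S. Czimek, "An extension procedure for the constraint equations", Ann. PDE **4** (2018).

[10] P. T. Chruściel and W. Cong, "Gluing variations", arXiv:2302.06928.

[11] J. Corvino, Commun. Math. Phys. **214**, 137 (2000); J. Corvino and R. Schoen, J. Differential Geom. **73**, 185 (2006).

[12] P. T. Chruściel and E. Delay, Class. Quantum Grav. **19**, L71 (2002).

[13] Y. Mao, S.-J. Oh and Z. Tao, arXiv:2308.13031.

[14] H. Lindblad and I. Rodnianski, Commun. Math. Phys. **256**, 43 (2005); Ann. of Math. **171**, 1401 (2010).

[15] Y. Choquet-Bruhat, P. T. Chruściel and J. Loizelet, Class. Quantum Grav. **23**, 7383 (2006), gr-qc/0608108; J. Loizelet, "Solutions globales des équations d'Einstein–Maxwell", Ann. Fac. Sci. Toulouse Math. **18** (2009).

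[16] H. Friedrich, Commun. Math. Phys. **107**, 587 (1986); M. T. Anderson, gr-qc/0408072; H. Ringström, Invent. Math. **173**, 123 (2008); M. Leimbacher, arXiv:2605.03481.

[17] T. A. Oliynyk, Commun. Math. Phys. **346**, 293 (2016); C. Liu, T. A. Oliynyk and J. Wang, arXiv:2202.05432.

[18] Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. **14**, 329 (1969); H. Ringström, *The Cauchy Problem in General Relativity* (EMS, Zürich, 2009).

[19] M. E. Taylor, *Partial Differential Equations III* (Springer, New York, 1996), Chapters 13 and 14; for local solvability see also D. DeTurck, Invent. Math. **65**, 179 (1981).

[20] W. Borchers and H. Sohr, Hokkaido Math. J. **19**, 67 (1990); M. Costabel and A. McIntosh, Math. Z. **265**, 297 (2010).

[21] P. T. Chruściel and D. Pollack, Ann. Henri Poincaré **9**, 639 (2008).

[22] J. K. Beem, P. E. Ehrlich and K. L. Easley, *Global Lorentzian Geometry*, 2nd ed. (Marcel Dekker, New York, 1996).

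[23] T. Aubin, J. Differential Geom. **4**, 383 (1970).
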